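\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,tikz,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\mrtt}{\textsc{mrtt}}
\newcommand{\ssmrtt}{\textsc{ss-mrtt}}
\newcommand{\tsat}{\textsc{3-sat}}

\title{A Short Proof that Maximising Reachability\\ in Strongly Temporalisable Trip Networks\\ Is Hard to Approximate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Giving a starting time to each walk of a collection turns the collection into a temporal graph. Brunelli, Crescenzi and Viennot studied how to choose these times so as to connect as many pairs of nodes as possible. They proved that the problem is hard to approximate within a factor less than $\sqrt n/12$ on $n$ nodes, even when each pair, taken alone, can be connected.

We give a short, self-contained proof of this theorem. Two walks, each of which can be fully used only after the other, make a two-way switch, and we arrange copies of the switch in a binary tree. The same proof gives hardness within $n^{1-\varepsilon}$ for every $\varepsilon>0$, with walks of at most three edges. This closes the gap in the exponent that their paper left open.
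\end{abstract}

\section{Introduction}

In a public transport network, the places that a passenger can reach depend on the timetable as well as on the map. Brunelli, Crescenzi and Viennot~\cite{BCV} asked how well a timetable can be chosen when the route of every vehicle is fixed. Their main theorem says that this is hard even if every single origin and destination can be served by some timetable. The purpose of this paper is to give a simpler proof of that theorem.

\subsection{Temporal graph model}

Each edge of a \emph{temporal graph} leaves its tail at a given \emph{appearance time} and arrives at its head after a positive \emph{travel time}. A \emph{temporal path} is a walk in which no edge appears before the previous one has arrived. Waiting at a node is unrestricted. A node $u$ \emph{reaches} a node $v$, and the ordered pair $(u,v)$ is \emph{connected}, if $u=v$ or some temporal path leads from $u$ to $v$.

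\subsection{The maximum reachability trip temporalisation problem}

A \emph{trip network} is a directed multigraph with travel times on its edges, together with a collection of walks, called \emph{trips}, that cover its nodes and edges. We write $n$ for the number of nodes. A \emph{temporalisation} $\tau$ gives each trip $T$ a real starting time $\tau(T)$. The first edge of $T$ then appears at time $\tau(T)$, and each further edge appears as soon as the previous one arrives.

The \mrtt{} problem asks for a temporalisation that maximises the number of connected pairs. Its single-source version, \ssmrtt{}, maximises the number of nodes reached by a given node. A network is \emph{$(s,t)$-temporalisable} if some temporalisation connects $(s,t)$. It is \emph{strongly temporalisable} if this holds for every pair, with a temporalisation that may depend on the pair.

\subsection{Our results}

Theorems~6 and~7 of~\cite{BCV} state that, unless $\mathrm P=\mathrm{NP}$, neither problem can be approximated within a factor less than $\sqrt n/12$ on strongly temporalisable networks. We show that, on these networks, \emph{it is NP-hard to tell whether one temporalisation connects all pairs, or every node reaches fewer than $n^\varepsilon$ nodes under every temporalisation} (Theorem~\ref{thm:gap}). Consequently, \emph{neither problem can be approximated within $n^{1-\varepsilon}$} (Corollary~\ref{cor:inapprox}). The case $\varepsilon=1/2$ contains both of their theorems. The exponent is optimal, since any temporalisation is an $n$-approximation.

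The proof in~\cite{BCV} has three stages. It first shows, with variable and clause gadgets, that $(s,t)$-temporalisability is NP-complete. It then builds a network of low reachability out of four kinds of gadgets, and checks its strong temporalisability through a table with five types of sources and five types of destinations. Finally, it inserts the hard instance into this network, redesigns several trips, synchronises them by explicit starting times, and revisits the analysis.

Our first stage needs only clause gadgets. The other two are replaced by a switch with three new nodes and a binary tree of copies of it. Every positive claim is proved by running trips one after another, and the analysis of the switch comes down to the fact that two trips cannot each start before the other. The only outside result used in the proof is the NP-completeness of \tsat{}~\cite{GJ}.

For completeness, Section~\ref{sec:sym} also gives a short version of the proof of the main positive result of~\cite{BCV}, on symmetric networks.

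\subsection{Related work}

The closest work is~\cite{BCV}, and we know of no other proof of its inapproximability theorem. We borrow two devices from it. Its Theorem~1 makes two edges incompatible by a trip that visits them in the wrong order. The variable gadget of its Theorem~8, like that of Balliu et al.~\cite{BBCOV}, has two connections that require opposite orders of the same two trips. The layout of our Lemma~\ref{lem:corridor} is that of the reduction by Gabow, Maheshwari and Osterweil~\cite{GMO} for paths avoiding forbidden pairs. Amplifying a gap by placing a hard instance at every junction of a larger graph is also a known method: Guruswami et al.~\cite{GKRSY} apply it to disjoint paths, using a grid. Our contribution is the single-source switch of Lemma~\ref{lem:switch} and its use in a tree.

Bessy, Thomass\'e and Viennot~\cite{BTV} proved that a constant fraction of the pairs of a strongly connected digraph can be connected when its edges are scheduled independently. Deligkas et al.~\cite{DDEST} studied the parameterised complexity of a related single-source problem, in which given temporal paths are shifted in time.

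\section{Preliminary definitions and results}

In our constructions all travel times are $1$. We write a trip as its sequence of nodes $\langle u_0,\dots,u_k\rangle$, and we describe a network by listing its trips. We use two elementary observations.

First, if $u$ reaches $v$, then it does so by a \emph{simple} temporal path, one that repeats no node. Indeed, a closed subwalk can be replaced by waiting.

Second, a \emph{schedule} is an ordering of the trips, viewed as the temporalisation that starts each trip when the previous one ends. Under a schedule, a walk made of segments of distinct trips is a temporal path whenever it uses these trips in the scheduled order. When describing a schedule, we list only the relevant trips. The others may be placed anywhere.

\section{The one-to-one trip temporalisation problem}

We start with a shorter reduction for Theorem~1 of~\cite{BCV}. We call the resulting network the \emph{corridor} of the formula.

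\begin{lemma}\label{lem:corridor}
From a \tsat{} formula $\Phi$ one can build in polynomial time a trip network, with two distinct nodes $s$ and $t$, that is $(s,t)$-temporalisable if and only if $\Phi$ is satisfiable.
\end{lemma}

\begin{proof}
Let $c_1,\dots,c_m$ be the clauses. Take nodes $s=w_0,w_1,\dots,w_m=t$. For each literal of each clause $c_j$, take a path from $w_{j-1}$ to $w_j$ through $3m$ new inner nodes, and call it a \emph{lane}. Two lanes of different clauses \emph{conflict} if their literals are opposite.

For each two conflicting lanes, of clauses $c_i$ and $c_j$ with $i<j$, reserve an edge $(u,v)$ of the first and an edge $(u',v')$ of the second, and create the trip
\[\langle u',v',u,v\rangle .\]
We call $(v',u)$ a \emph{back edge}. A lane has at most $3(m-1)$ conflicts, so we can reserve only edges between inner nodes, and none of them twice. Every unreserved edge of a lane is a one-edge trip. Thus each edge of a lane lies in exactly one trip.

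Suppose that, under some temporalisation, there is a simple temporal path $P$ from $s$ to $t$. Since back edges only lead to earlier clauses, a walk from $s$ to $t$ that uses the back edge $(v',u)$ above visits $w_i$ both before and after it. Hence $P$ has no back edge, and it consists of one lane for each clause. No two of these lanes conflict: otherwise $P$ would use $(u,v)$ before $(u',v')$, which appears earlier. So their literals can all be made true, and $\Phi$ is satisfiable.

Conversely, given a satisfying assignment, choose the lane of a true literal in each clause. No two chosen lanes conflict, so they form a path from $s$ to $t$ whose edges lie in distinct trips. Schedule these trips in the order of the path.
\end{proof}

\section{Strongly temporalisable trip networks}

We now turn the corridor into a \emph{switch}. Its entrance can always be connected to either of two exits, but it can be connected to both only if the formula is satisfiable.

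\begin{lemma}\label{lem:switch}
From a \tsat{} formula $\Phi$ one can build in polynomial time a trip network $H$, with an entrance $s$ and two exits $a$ and $b$, such that:
\begin{enumerate}
\item[(i)] for each node $v$, some schedule lets $s$ reach $v$;
\item[(ii)] if $\Phi$ is satisfiable, then one schedule lets $s$ reach all nodes;
\item[(iii)] if $\Phi$ is not satisfiable, then no temporalisation lets $s$ reach both $a$ and $b$.
\end{enumerate}
\end{lemma}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[>=stealth,thick,
  nd/.style={circle,draw,inner sep=0pt,minimum size=6mm},
  bx/.style={draw,minimum size=6mm}]
\node[nd] (x) at (-2.6,0) {$x$};
\node[nd] (s) at (0,0) {$s$};
\node[nd] (t) at (2.6,0) {$t$};
\node[nd] (a) at (1.3,1.2) {$a$};
\node[nd] (b) at (-1.3,1.2) {$b$};
\draw[->,blue] (t)--(a); \draw[->,blue] (a)--(s); \draw[->,blue] (s)--(x);
\draw[->,red,dashed] (x)--(b); \draw[->,red,dashed] (b)--(s);
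\draw[->,red,dashed] (s)--(t);
\draw[->,dotted] (s) to[bend right=50] node[below] {corridor} (t);
\begin{scope}[xshift=7.3cm]
\node[bx] (R) at (0,1.2) {$H$};
\node[bx] (L1) at (-1.4,0) {$H$}; \node[bx] (L2) at (1.4,0) {$H$};
\node[bx] (M1) at (-2.1,-1.2) {$H$}; \node[bx] (M2) at (-0.7,-1.2) {$H$};
\node[bx] (M3) at (0.7,-1.2) {$H$}; \node[bx] (M4) at (2.1,-1.2) {$H$};
\draw[->] (R)--node[above left] {$a$}(L1);
\draw[->] (R)--node[above right] {$b$}(L2);
\draw[->] (L1)--(M1); \draw[->] (L1)--(M2);
\draw[->] (L2)--(M3); \draw[->] (L2)--(M4);
\end{scope}
\end{tikzpicture}
\caption{Left: the switch $H$, with the trips $A$ (blue solid) and $B$ (red dashed). The trips in $F$ are omitted. Right: the tree of switches. The return trips are omitted.}
\label{fig:switch}
\end{figure}

\begin{proof}
Add to the corridor three nodes $a,b,x$, the two trips
\[A=\langle t,a,s,x\rangle\qquad\text{and}\qquad B=\langle x,b,s,t\rangle,\]
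and the set $F$ of the one-edge trips $\langle a,v\rangle$, for all nodes $v$ of the corridor (see Figure~\ref{fig:switch}).

(i) Under the schedule $A,B$, node $s$ reaches $x$ and then $b$. Under the schedule $B,A,F$, it reaches $t$, then $a$, and then every node of the corridor.

(ii) Start with the schedule from the proof of Lemma~\ref{lem:corridor}, which takes $s$ to $t$, and continue with $A,B,F$. Then $A$ leads to $a$ and $x$, $B$ leads to $b$, and $F$ leads to all the other nodes.

(iii) Let $\tau$ be any temporalisation. The only edge entering $b$ is the first edge of $B$, and the only edge entering its tail $x$ belongs to $A$. So if $s$ reaches $b$, then $\tau(A)<\tau(B)$.

Now suppose that $s$ reaches $a$, by a simple temporal path. This path ends with the first edge of $A$, so the part before that edge leads from $s$ to $t$ and arrives by time $\tau(A)$. That part ends too early to use $A$, and it does not use $F$ because it avoids $a$. By Lemma~\ref{lem:corridor}, it cannot use only trips of the corridor. Hence it uses $B$, and $\tau(B)<\tau(A)$. The two inequalities cannot both hold.
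\end{proof}

In a binary tree of switches, a passenger starting at the root can therefore go everywhere if $\Phi$ is satisfiable, and along only one branch otherwise.

\begin{theorem}\label{thm:gap}
Fix $\varepsilon\in(0,1)$. From a \tsat{} formula $\Phi$ one can build in polynomial time a strongly temporalisable trip network, whose trips are simple paths with at most three edges, such that:
\begin{itemize}
\item if $\Phi$ is satisfiable, then one schedule connects all $n^2$ pairs;
\item otherwise, under every temporalisation, every node reaches fewer than $n^\varepsilon$ nodes.
\end{itemize}
\end{theorem}

\begin{proof}
Let $h$ be the number of nodes of the switch $H$. Decreasing $\varepsilon$ if necessary, assume that it is rational, and let $d$ be the least positive integer with $3dh\le 2^{\varepsilon d}$. Then $d=O(\log h)$. Place disjoint copies of $H$ at the vertices of a complete binary tree with $d$ levels, and let $r$ be the entrance of the root copy. Add two kinds of one-edge trips.
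\begin{description}
\item[Links.] For each copy that is not a leaf, one trip goes from its exit $a$ to the entrance of its left child, and one from its exit $b$ to the entrance of its right child.
\item[Return trips.] For each node $v\ne r$, there is a trip $\langle v,r\rangle$.
\end{description}
The network has $n=(2^d-1)h$ nodes, which is polynomial in $h$. As $n\ge 2^d$, we have $3dh\le n^\varepsilon$. All the trips that we have created are simple paths with one or three edges.

\medskip\noindent\textbf{The network is strongly temporalisable.}
To connect $(u,v)$, go from $u$ to $r$ by a return trip (unless $u=r$), and then descend the tree to the copy containing $v$. In each copy on the way, Lemma~\ref{lem:switch}(i) gives a schedule leading from the entrance to the required exit or, in the last copy, to $v$. Different copies share no trip, so these schedules and the links between them can be run one after another.

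\medskip\noindent\textbf{If $\Phi$ is satisfiable, then all pairs can be connected.}
Schedule all the return trips first. Then take the copies level by level from the root, and run in each of them the schedule of Lemma~\ref{lem:switch}(ii), followed by its outgoing links. Every node reaches $r$ in the first phase, and $r$ reaches every node in the second.

\medskip\noindent\textbf{If $\Phi$ is not satisfiable, then every node reaches fewer than $3dh$ nodes.}
Fix a temporalisation, and call a temporal path \emph{descending} if it uses no return trip. Such a path never comes back to a copy that it has left. Hence, by Lemma~\ref{lem:switch}(iii), the descending paths from the entrance of a copy reach at most one of its two exits, and so at most one of its children. By induction on $k$, if the subtree of a copy has $k$ levels, then all the descending paths from its entrance together visit at most $k$ copies.

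Now consider the temporal paths from a node $u$. One that uses a return trip ends with a (possibly empty) descending path from $r$. Any other either stays in the copy of $u$, or ends with a descending path from the entrance of one of the two children of that copy. So the nodes reached by $u$ lie in at most $d+1+2(d-1)<3d$ copies.
\end{proof}

\begin{corollary}\label{cor:inapprox}
Unless $\mathrm P=\mathrm{NP}$, for every $\varepsilon\in(0,1)$, neither \mrtt{} nor \ssmrtt{} can be approximated in polynomial time within a factor $n^{1-\varepsilon}$, even on strongly temporalisable trip networks. In particular, neither can be approximated within a factor less than $\sqrt n/12$.
\end{corollary}

\begin{proof}
Run an $n^{1-\varepsilon}$-approximation algorithm for \mrtt{} on the network of Theorem~\ref{thm:gap}. Its output connects at least $n^{1+\varepsilon}$ pairs if $\Phi$ is satisfiable, and fewer otherwise. The connected pairs can be counted in polynomial time, by scanning the edges in order of appearance once for each source. This decides \tsat{}. For \ssmrtt{}, take any source and use the threshold $n^\varepsilon$.
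\end{proof}

The same construction sharpens the bound $O(n^{3/2})$ of~\cite[Theorem~5]{BCV}.

\begin{corollary}
For infinitely many $n$, there is a strongly temporalisable trip network with $n$ nodes in which every temporalisation connects $O(n\log n)$ pairs.
\end{corollary}

\begin{proof}
The three properties proved for the tree of switches hold for every $d$. Fix an unsatisfiable formula, so that $h$ is a constant, and let $d$ grow. Fewer than $3dhn$ pairs are connected, and $d\le\log_2 n$.
\end{proof}

\subsection{Symmetric and strongly temporalisable trip networks}\label{sec:sym}

A network is \emph{symmetric} if its trips can be partitioned into pairs, which we call \emph{lines}, such that the two trips of a line visit the same sequence of nodes in opposite orders. Travel times are now arbitrary. The next statement is Theorem~9 of~\cite{BCV}, and the idea of routing through a centroid is theirs. Applying it to the incidence graph of nodes and lines makes their preliminary one-to-all and all-to-one schedules unnecessary.

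\begin{theorem}\label{thm:sym}
In a symmetric and strongly temporalisable trip network, a schedule connecting at least $2n^2/9$ pairs can be found in polynomial time.
\end{theorem}

\begin{proof}
Assume $n\ge2$. We run the two trips of each line consecutively, which takes any node of the line to any other. It remains to order the lines.

The bipartite graph joining each line to its nodes is connected, because the network is strongly temporalisable. Take a spanning tree $R$ of it, and a vertex $z$ such that each component of $R-z$ contains at most $n/2$ nodes of the network. To find $z$, start anywhere and keep stepping into a component with more than $n/2$ nodes. No step is ever reversed, so this stops.

Call $\{z\}$ and the components of $R-z$ the \emph{parts}. Some union $X$ of parts contains between $n/3$ and $2n/3$ nodes: take a part with at least $n/3$ nodes if there is one, and otherwise add parts until $n/3$ is reached.

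Schedule the lines in $X\setminus\{z\}$ by decreasing distance from $z$ in $R$, then $z$ if it is a line, and then the other lines by increasing distance from $z$. For nodes $u\in X$ and $v\notin X$, the path of $R$ from $u$ to $v$ passes through $z$ and meets its lines in the scheduled order. Hence $u$ reaches $v$. There are at least $(n/3)(2n/3)$ such pairs.
\end{proof}

\section{Open problems}

Our networks have nodes of large degree, notably $r$, and the corridor need not be planar. It would be interesting to know how well \mrtt{} can be approximated on strongly temporalisable networks that are planar and of bounded degree, as these are closer to real transport systems. We also do not know the best constant that can replace $2/9$ in Theorem~\ref{thm:sym}.

\end{document}
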